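# Global regularity for the strain–vorticity interaction model by a single contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller proved that $\langle-\Delta S,\omega\otimes\omega\rangle=0$ for the strain $S$ and vorticity $\omega$ of a divergence-free field. He deduced that the strain–vorticity interaction model is globally regular for all $L^2$ data. We give a short, self-contained proof of both theorems. The solution is constructed on an arbitrary time interval by one contraction, with no local existence theory, maximal solution or blow-up criterion. The new ingredient is an explicit bound for $\|S(t)\|_{L^2}$ in terms of $\|S^0\|_{L^2}$ and $t$ alone.

## 1. Introduction

We work on $\mathbb R^3$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product, and matrices carry the Frobenius norm. The *strain* and *vorticity* of a divergence-free field $u\in\dot H^1$ are
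$$S_{ij}=\tfrac12(\partial_iu_j+\partial_ju_i),\qquad \omega=\nabla\times u .$$
The strain determines $u$, and hence $\omega$, linearly. Let $L^2_{st}$ be the space of all such strains, let $H^\sigma_{st}=H^\sigma\cap L^2_{st}$, and let $P$ be the orthogonal projection onto $L^2_{st}$.

The *strain–vorticity interaction model* of Miller [4] is
$$\partial_tS=\Delta S+N(S),\qquad N(S)=\tfrac12P(\omega\otimes\omega).$$
A *mild solution* is a continuous $L^2_{st}$-valued function of time that satisfies
$$S(t)=e^{t\Delta}S^0+\int_0^te^{(t-s)\Delta}N(S(s))\,ds. \tag{1}$$

The main results of [4] are the following two theorems.

**Theorem A** ([4, Theorem 1.3]). *If $S\in H^2_{st}$, then $\langle-\Delta S,\omega\otimes\omega\rangle=0$.*

**Theorem B** ([4, Theorem 1.2]). *For every $S^0\in L^2_{st}$ there is a unique global mild solution $S\in C([0,\infty);L^2_{st})$, and it belongs to $C((0,\infty);H^\infty)$. If $S^0\in H^1_{st}$, then for all $t>0$,*
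$$\tfrac12\|\nabla S(t)\|^2+\int_0^t\|\Delta S(s)\|^2\,ds=\tfrac12\|\nabla S^0\|^2. \tag{2}$$

### The previous proof

The only earlier proof of Theorem B that I know of is Miller's. It has four parts.

- (a) A local solution is constructed in a ball, for a time of order $\|S^0\|^{-4}$, and is extended to a maximal solution.
- (b) This solution is smooth at positive times. For the details, [4] refers to Fujita and Kato [3].
- (c) By Theorem A, $\|\nabla S\|$ is nonincreasing.
- (d) If the maximal time were finite, $\|\nabla S\|$ would blow up, contradicting (c).

Part (d) is justified in [4] by subcritical scaling. A full proof of it takes a further argument, because the lifespan in (a) depends on $\|S\|$, which $\|\nabla S\|$ does not control on $\mathbb R^3$. The derivation of (2) also uses, without proof, continuity of $\|\nabla S\|$ at $t=0$.

### What is new

Let $K$ be any constant for which Sobolev's inequality $\|f\|_{L^6}\le K\|\nabla f\|$ holds for all vector fields $f\in H^1(\mathbb R^3)$. We prove the scale-invariant bound
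$$\|S(t)\|\le\|S^0\|\Big(1+\tfrac12K^6\|S^0\|^4\,t\Big)^2\qquad(t\ge0). \tag{3}$$
The $L^2$ bound in [4, Proposition 4.3], by comparison, holds only up to a time of order $\|S^0\|^{-4}$.

The proof of (3) takes a few lines, and it still works when $N$ is multiplied by a time-dependent factor in $(0,1]$. We can therefore cut off the nonlinearity, solve a globally Lipschitz problem, and observe that the cut-off never acts. This simplifies the proof of Theorem B in two ways.

1. Parts (a) and (d) are replaced by one contraction of a whole Banach space, on an arbitrary time interval. No invariant ball, lifespan estimate or continuation is needed. The same contraction gives uniqueness among all mild solutions.
2. One inequality, (7) below, gives existence, uniqueness, smoothing and $H^1$ continuity at $t=0$. We quote no well-posedness or regularity theorem.

Miller's proof of Theorem A is already short. We use the same cancellation, but express it as one pointwise formula, which avoids the Helmholtz decomposition.

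The auxiliary devices are classical. Cut-offs depending on a norm of the solution were used for the Navier–Stokes equations by Caraballo, Real and Kloeden [2]. The exponentially weighted norm is due to Bielecki [1]. The flux in (4) is modelled on the helicity flux of ideal flow (see Moffatt [5]), with $\omega$ in the role of the velocity.

## 2. Proof of Theorem A

Put $v=\nabla\times\omega=-\Delta u$, and sum over repeated indices. Then
$$(-\Delta S):(\omega\otimes\omega)=\omega_i\omega_j\partial_iv_j,\qquad \partial_i\omega_j-\partial_j\omega_i=\varepsilon_{ijk}v_k .$$
Since $\omega$ and $v$ are divergence free and $\varepsilon_{ijk}v_jv_k=0$, the product rule gives
$$\operatorname{div}\Big((\omega\cdot v)\,\omega-\tfrac12|\omega|^2v\Big)
=\omega_i\omega_j\partial_iv_j+\omega_iv_j(\partial_i\omega_j-\partial_j\omega_i)
=(-\Delta S):(\omega\otimes\omega). \tag{4}$$
We have $\omega\in H^2\subset L^\infty$. Thus every term of the flux on the left, and of its gradient, is a product of one bounded factor and two $L^2$ factors. The flux therefore lies in $W^{1,1}(\mathbb R^3)$, so its divergence has integral zero. ∎

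## 3. One estimate

We use the unitary Fourier transform and the norms $\|f\|_{H^\sigma}=\|(1+|\xi|)^\sigma\hat f\|$.

A strain has the form $\hat S=\frac i2(\xi\otimes\hat u+\hat u\otimes\xi)$ with $\xi\cdot\hat u=0$, and its vorticity is given by $\hat\omega=i\xi\times\hat u$. Hence
$$|\hat\omega(\xi)|=|\xi|\,|\hat u(\xi)|=\sqrt2\,|\hat S(\xi)|. \tag{5}$$
The same description shows that $P$ acts at each frequency as the orthogonal projection onto
$$\{\xi\otimes b+b\otimes\xi:\ b\in\mathbb C^3,\ \xi\cdot b=0\}.$$
So $P$ is a Fourier multiplier whose symbol has norm at most $1$. This also defines $P$ on $L^1$, as required in (1).

Let $\sigma\ge0$, and let $A,B\in H^\sigma_{st}$ have vorticities $\omega_A,\omega_B$. Put $N(A,B)=\frac12P(\omega_A\otimes\omega_B)$, so that $N(S)=N(S,S)$. Using $1+|\xi|\le(1+|\eta|)(1+|\xi-\eta|)$, the Cauchy–Schwarz inequality and (5), we get
$$\big|\widehat{N(A,B)}(\xi)\big|\le\tfrac12\int|\hat\omega_A(\eta)|\,|\hat\omega_B(\xi-\eta)|\,d\eta\le(1+|\xi|)^{-\sigma}\|A\|_{H^\sigma}\|B\|_{H^\sigma}. \tag{6}$$
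Multiply by $(1+|\xi|)^{\sigma+1/4}e^{-t|\xi|^2}$ and take the $L^2$ norm:
$$\|e^{t\Delta}N(A,B)\|_{H^{\sigma+1/4}}\le k(t)\,\|A\|_{H^\sigma}\|B\|_{H^\sigma}. \tag{7}$$
Here
$$k(t)=\big\|(1+|\xi|)^{1/4}e^{-t|\xi|^2}\big\|\le C\big(t^{-3/4}+t^{-7/8}\big)$$
is integrable on every bounded interval $(0,T)$. Consequently,
$$U\in C([t_0,T];H^\sigma_{st})\quad\Longrightarrow\quad\int_{t_0}^te^{(t-s)\Delta}N(U(s))\,ds\in C([t_0,T];H^{\sigma+1/4}_{st}). \tag{8}$$
For the continuity in $t$, substitute $\tau=t-s$ and use dominated convergence with the majorant $k(\tau)\sup_s\|U(s)\|_{H^\sigma}^2$.

## 4. Proof of Theorem B and of (3)

Fix any $T,R>0$. Let
$$\Pi A=\frac{R\,A}{\max(R,\|A\|)}$$
be the nearest-point projection onto the closed ball of radius $R$ in $L^2_{st}$. Like every nearest-point projection onto a closed convex subset of a Hilbert space, it is $1$-Lipschitz. On $[0,T]$, consider the cut-off equation
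$$S(t)=e^{t\Delta}S^0+\int_0^te^{(t-s)\Delta}N(\Pi S(s))\,ds. \tag{9}$$

**Step 1. Equation (9) has exactly one solution in $C([0,T];L^2_{st})$.**

By (8), the right side of (9) defines a map $\Phi$ of this space into itself. Since $N(A)-N(B)=N(A-B,A)+N(B,A-B)$, estimate (7) with $\sigma=0$ gives
$$\|\Phi S(t)-\Phi\tilde S(t)\|\le2R\int_0^tk(t-s)\,\|S(s)-\tilde S(s)\|\,ds .$$
In the complete norm $\sup_{t\le T}e^{-\lambda t}\|S(t)\|$, the map $\Phi$ therefore has Lipschitz constant at most $2R\int_0^Te^{-\lambda\tau}k(\tau)\,d\tau$. This is less than $1$ for large $\lambda$, so Banach's fixed point theorem applies.

**Step 2. The solution is smooth.**

By the semigroup property, for $0\le t_0\le t\le T$,
$$S(t)=e^{(t-t_0)\Delta}S(t_0)+\int_{t_0}^te^{(t-s)\Delta}N(\Pi S(s))\,ds. \tag{10}$$
Note that $\Pi S$ is $S$ times a continuous scalar function of time.

If $S\in C((0,T];H^\sigma)$, then (8) and (10), with $t_0>0$ arbitrary, give $S\in C((0,T];H^{\sigma+1/4})$. By induction from $\sigma=0$, we obtain $S\in C((0,T];H^\infty)$. If $S^0\in H^1_{st}$, the first four steps of the induction also work with $t_0=0$, and they give $S\in C([0,T];H^1)$.

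Since $(1+|\xi|)^{-2}\in L^2$, estimate (6) shows that the bilinear map $N$ is bounded from $H^{\sigma+2}_{st}\times H^{\sigma+2}_{st}$ to $H^\sigma$. Hence $N(\Pi S)\in C((0,T];H^\infty)$, and we may differentiate (10) in every $H^\sigma$. For $t>0$ this gives
$$\partial_tS=\Delta S+\tfrac12\theta(t)\,P(\omega\otimes\omega),\qquad \theta(t)=\frac{R^2}{\max(R,\|S(t)\|)^2}\in(0,1]. \tag{11}$$

**Step 3. The solution satisfies (3), whatever the value of $R$.**

Put $y=\|S\|$ and $z=\|\nabla S\|$. Pair (11) with $-\Delta S\in L^2_{st}$. By Theorem A,
$$\tfrac12(z^2)'=-\|\Delta S\|^2, \tag{12}$$
so $z$ is nonincreasing on $(0,T]$.

Hölder's inequality, Sobolev's inequality and (5) give
$$\|\omega\otimes\omega\|=\|\omega\|_{L^4}^2\le\|\omega\|^{1/2}\|\omega\|_{L^6}^{3/2}\le2\,y^{1/2}(Kz)^{3/2}.$$
Pairing (11) with $S$ therefore yields
$$\tfrac12(y^2)'\le(Kyz)^{3/2}-z^2. \tag{13}$$
So $y$ can grow only when $z\le(Ky)^3$, and any bound on $z$ persists at all later times.

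To use this, fix $a>\|S^0\|$ and suppose that $y(t)>a$. Let $t_0\in(0,t)$ be the last time before $t$ at which $y=a$. Then $y'(t_0)\ge0$, so (13) gives $z(t_0)\le(Ka)^3$. Thus $z\le(Ka)^3$ throughout $[t_0,t]$. On that interval, dividing (13) by $y^{3/2}$ gives
$$2(\sqrt y\,)'\le(Kz)^{3/2}\le K^6a^{9/2}.$$
Integrating from $t_0$ to $t$, we obtain
$$y(t)\le a\big(1+\tfrac12K^6a^4t\big)^2 .$$
This inequality is trivial if $y(t)\le a$. Letting $a\downarrow\|S^0\|$ proves (3) on $[0,T]$.

**Step 4. Conclusion.**

Choose $R$ larger than the right side of (3) at $t=T$. Then $\Pi S=S$ on $[0,T]$, so $S$ solves (1).

Any two mild solutions on $[0,T]$ with datum $S^0$ are bounded in $L^2$. They both solve (9) once $R$ is large enough, so they coincide by Step 1.

Since $T$ was arbitrary, there is a unique global mild solution. It lies in $C((0,\infty);H^\infty)$ by Step 2, and it satisfies (3) by Step 3. Finally, if $S^0\in H^1_{st}$, then $z$ is continuous at $t=0$ by Step 2, and integrating (12) gives (2). ∎

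## References

[1] A. Bielecki, *Une remarque sur la méthode de Banach–Cacciopoli–Tikhonov dans la théorie des équations différentielles ordinaires*, Bull. Acad. Polon. Sci. Cl. III **4** (1956), 261–264.

[2] T. Caraballo, J. Real and P. E. Kloeden, *Unique strong solutions and V-attractors of a three dimensional system of globally modified Navier–Stokes equations*, Adv. Nonlinear Stud. **6** (2006), 411–436.

[3] H. Fujita and T. Kato, *On the Navier–Stokes initial value problem. I*, Arch. Rational Mech. Anal. **16** (1964), 269–315.

[4] E. Miller, *On the interaction of strain and vorticity for solutions of the Navier–Stokes equation*, Pure Appl. Anal. **8** (2026), no. 1, 247–270; arXiv:2407.02691. Theorem numbers and comparisons refer to the arXiv version.

[5] H. K. Moffatt, *The degree of knottedness of tangled vortex lines*, J. Fluid Mech. **35** (1969), 117–129.
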